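\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathpazo,tikz-cd}

\swapnumbers
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newenvironment{para}[1]
  {\par\medskip\noindent\refstepcounter{lemma}\thelemma.\ \textbf{#1}\ \ignorespaces}
  {\par\medskip}

\newcommand{\kat}[1]{\text{\textbf{\textsl{#1}}}}
\newcommand{\PolyEnd}{\kat{PolyEnd}}
\newcommand{\PolyMnd}{\kat{PolyMnd}}
\newcommand{\TEmb}{\kat{TEmb}}
\newcommand{\Tree}{\kat{Tree}}
\newcommand{\Coll}{\kat{Coll}}
\newcommand{\PrSh}{\kat{PrSh}}
\newcommand{\Set}{\kat{Set}}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sM}{\mathsf M}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sC}{\mathsf C}
\newcommand{\fS}{\overline{\mathsf S}}
\newcommand{\fT}{\overline{\mathsf T}}
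\newcommand{\triv}{{\mid}}
\newcommand{\name}[1]{\ulcorner #1\urcorner}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\Lab}{Lab}

\title{A short proof of the nerve theorem\\ for polynomial monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kock's theorem that polynomial monads are the
presheaves on the category of trees which satisfy the Segal condition and
have flat underlying collection. The proof needs no description of free
monads or of the maps between them, and no abstract nerve theorem. Its one
combinatorial ingredient is that an operation of the $k$-th power of a
polynomial endofunctor is a tree with $k$ levels. In the first part we use
this to transfer the unit, the multiplication and the monad axioms from the
free monads on trees. In the second part we treat the Segal and flatness
conditions, and deduce the nerve theorem over a base and the
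characterisation of polynomial monads among operads.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction and preliminaries}
\setcounter{subsection}{-1}
\subsection{Introduction}

A small category can be recovered from its nerve, and the Segal condition
tells us which simplicial sets are nerves. Kock~\cite{K} proved the
corresponding statement with polynomial monads in place of categories and
trees in place of linear orders. In his formalism, trees form a full
subcategory $\TEmb$ of the category $\PolyEnd$ of polynomial endofunctors.
The free monads on trees form a full subcategory $\Tree$ of the category
$\PolyMnd$ of polynomial monads, equivalent to the category $\Omega$ of
Moerdijk and Weiss~\cite{MW1}. There result a functor $j:\TEmb\to\Tree$ and
two nerve functors
\[
N_0:\PolyEnd\to\PrSh(\TEmb),\qquad N:\PolyMnd\to\PrSh(\Tree).
\]

\begin{thm}[{Kock \cite[2.2.12, 2.4.8, 2.5.1]{K}}]\label{main}
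The functors $N_0$ and $N$ are fully faithful. For a presheaf $X$ on
$\Tree$ the following are equivalent.
\begin{enumerate}
\item $X\cong N\sM$ for some polynomial monad $\sM$.
\item $j^*X\cong N_0\sP$ for some polynomial endofunctor $\sP$.
\item $X$ satisfies the Segal condition and its underlying collection is flat.
\end{enumerate}
\end{thm}

The substance of the theorem is that $N$ is fully faithful and that (2)
implies (1). Kock obtains this from Weber's theory of monads with
arities~\cite{W2}. He describes the free monad on an arbitrary polynomial
endofunctor, constructs generic factorisations, shows that the free-monad
monad is a local right adjoint having the trees as arities, and applies the
general nerve theorem to its algebras. Berger, Melli\`es and
Weber~\cite{BMW} shortened the proof of the general theorem, but its
hypotheses still have to be checked. The $\infty$-categorical version of
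Gepner, Haugseng and Kock~\cite{GHK} likewise rests on monadicity and on an
explicit description of free monads. A different route passes through the
nerve theorem for operads, proved by filling inner horns~\cite{MW2,CM}.
This requires the calculus of faces and degeneracies in $\Omega$.

In the proof given here, we never have to know what an arrow of $\Tree$
looks like. A monad structure on $\sP$ consists of maps
$\sP^0\to\sP$ and $\sP^2\to\sP$, subject to equations between maps out of
$\sP^1$ and $\sP^3$. An operation of $\sP^k$ is a tree of operations of
$\sP$, arranged in $k$ levels. So each value of a structure map can be
computed, and each instance of an axiom can be tested, in the free monad on
a single tree. There the structure exists and the axioms hold, simply
because it is a monad. The closest antecedents of this argument are in the
work of Bourke and Garner~\cite{BG} and of Arkor and McDermott~\cite{AM};
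see~\ref{history}.

\begin{para}{Overview of Part 1: monad structures from trees.}
We prove two elementary lemmas about polynomial endofunctors: trees are
dense (\ref{dense}), and operations of powers lift to trees (\ref{lift}).
Full faithfulness of $N$ (\ref{ff}) and the implication
$(2)\Rightarrow(1)$ (\ref{image}) follow from these by composing maps.
\end{para}

\begin{para}{Overview of Part 2: recognising nerves.}
The equivalence $(2)\Leftrightarrow(3)$ involves no monads, and is read off
from the density lemma. We then deduce Kock's nerve theorem over a base
(\ref{slice}) and his characterisation of polynomial monads among operads
(\ref{operads}).
\end{para}

\noindent\textbf{A note about prerequisites.}
We take definitions from \cite{K}, but no results. Apart from standard
facts about presheaves and sheaves, we assume only that free polynomial
monads exist (\ref{free}), which is needed in order to state the theorem.

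\subsection{Polynomial functors and trees}

\begin{para}{Polynomial endofunctors.}
A \emph{polynomial endofunctor} $\sP$ is given by a diagram of sets
\[
I\xleftarrow{\ s\ }E\xrightarrow{\ p\ }B\xrightarrow{\ t\ }I
\]
in which $p$ has finite fibres. It represents the functor $t_!p_*s^*$ on
$\Set/I$, but we shall work with the diagram throughout. We call the
elements of $I$ \emph{colours} and those of $B$ \emph{operations}. An
operation $b$ has an output colour $t(b)$ and a set of \emph{inputs}
$\inp(b)=p^{-1}(b)$, coloured by $s$. A morphism $f:\sQ\to\sP$ consists of
a map on colours, a map on operations, and bijections
$\inp(b)\cong\inp(fb)$, compatible with $s$ and $t$. This defines
$\PolyEnd$.
\end{para}

\begin{para}{Powers and monads.}
Let $\sP$ and $\sP'$ have the same colours. An operation of the composite
$\sP\circ\sP'$ is a pair $(b,(b_e)_{e\in\inp(b)})$, where $b$ is an
operation of $\sP$ and $b_e$ is an operation of $\sP'$ with $t(b_e)=s(e)$.
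Its output colour is $t(b)$ and its set of inputs is $\sum_e\inp(b_e)$. Two
morphisms $f:\sQ\to\sP$ and $f':\sQ'\to\sP'$ which agree on colours induce
$f*f':\sQ\circ\sQ'\to\sP\circ\sP'$, functorially. The unit for composition,
denoted $\sP^0$, has one unary operation for each colour. We suppress the
natural associativity and unit isomorphisms, and put
$\sP^{k+1}=\sP^k\circ\sP$. (Superscripts always denote powers.) Then
$\sP\mapsto\sP^k$ is an endofunctor of $\PolyEnd$, and $f^k$ agrees with
$f$ on colours.

A \emph{polynomial monad} is a polynomial endofunctor $\sM$ with morphisms
$m_0:\sM^0\to\sM$ and $m_2:\sM^2\to\sM$, both the identity on colours, such
that
\begin{equation}\label{axioms}
m_2(m_2*1)=m_2(1*m_2),\qquad m_2(m_0*1)=1=m_2(1*m_0).
\end{equation}
A \emph{monad map} is a morphism $f$ with $fm_k=m_kf^k$ for $k=0,2$. This
defines $\PolyMnd$.
\end{para}

\begin{para}{Trees.}
A \emph{tree} is a polynomial endofunctor such that the sets $I,E,B$ are
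finite, $t$ is injective, $s$ is injective and misses exactly one colour
(the \emph{root}), and every colour is carried to the root by iterating
$s(e)\mapsto tp(e)$. The colours and operations of a tree are called
\emph{edges} and \emph{nodes}. A \emph{leaf} is an edge outside the image
of $t$. Trees span the full subcategory $\TEmb\subset\PolyEnd$. It is
essentially small, and we tacitly pass to a skeleton when forming
presheaves.

The \emph{elementary} trees are the trivial tree $\triv$, with no nodes,
and the \emph{corollas}, with one node. The maps between them are the
isomorphisms and the edges $\triv\to\sC$ of corollas. A colour $i$ of $\sP$
is the same as a map $\name i:\triv\to\sP$. An operation $b$ of $\sP$
determines a map $\name b:\sC_b\to\sP$, where $\sC_b$ is the corolla with
leaves $\inp(b)$. To map a corolla to $\sP$ is to choose an operation and a
bijection between its inputs and the leaves. Hence:
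\begin{itemize}
\item[(C1)] Every map $\sC\to\sP$ from a corolla equals $\name b\sigma$ for
a unique operation $b$ and a unique isomorphism $\sigma:\sC\to\sC_b$.
\item[(C2)] If $f:\sQ\to\sP$ sends the operation $w$ to $b$, there is a
unique $h:\sC_b\to\sQ$ which sends the node to $w$ and satisfies
$fh=\name b$.
\end{itemize}
\end{para}

\begin{para}{Free monads and nerves.}\label{free}
For each tree $\sT$ there are a polynomial monad $\fT$ and a morphism
$\iota=\iota_\sT:\sT\to\fT$ such that
\begin{equation}\label{universal}
\PolyMnd(\fT,\sM)\longrightarrow\PolyEnd(\sT,\sM),\qquad a\longmapsto a\iota
\end{equation}
is bijective for every polynomial monad $\sM$; see Gambino and
Kock~\cite[\S4]{GK}. (They allow infinitely many inputs. The operations
with finitely many inputs form a submonad containing $\sT$, so by
universality they exhaust $\fT$.)

The category $\Tree$ has the trees as objects and the monad maps
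$\fS\to\fT$ as arrows. The functor $j:\TEmb\to\Tree$ sends $v:\sS\to\sT$ to
the monad map extending $\iota v$. The nerves are
\[
N_0\sP=\PolyEnd(-,\sP),\qquad N\sM=\PolyMnd(\overline{(-)},\sM),
\]
and (\ref{universal}) gives $j^*N\sM\cong N_0\sM$. In particular, (1)
implies (2) in Theorem~\ref{main}.
\end{para}

\section{Monad structures from trees}
\setcounter{subsection}{-1}
\subsection{Density}

\begin{para}{Collections and labellings.}
A \emph{collection} is a presheaf on the elementary trees; collections form
a category $\Coll$. The \emph{underlying collection} of a presheaf on
$\TEmb$ or $\Tree$ is its restriction to the elementary trees. That of
$N_0\sP$ is denoted $R_0\sP$.

Let $K$ be a collection. A \emph{$K$-labelling} of a polynomial endofunctor
$\sQ$ assigns an element $\lambda_i\in K(\triv)$ to each colour $i$ and an
element $\lambda_b\in K(\sC_b)$ to each operation $b$. We require that
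$\lambda_b$ restrict to $\lambda_i$ on every edge of $\sC_b$ which
$\name b$ sends to $i$. Let $\Lab(\sQ,K)$ be the set of $K$-labellings.
\end{para}

\begin{lemma}\label{dense}
Evaluation at the maps $\name i$ and $\name b$ gives bijections
\[
\Coll(R_0\sQ,K)\cong\Lab(\sQ,K),\qquad
\PolyEnd(\sQ,\sP)\cong\Lab(\sQ,R_0\sP).
\]
The functors $R_0$ and $N_0$ are fully faithful.
\end{lemma}

\begin{proof}
By (C1), the rules $\name i\mapsto\lambda_i$ and
$\name b\sigma\mapsto\sigma^*\lambda_b$ are the unique extension of a
labelling to all of $R_0\sQ$ that is natural for isomorphisms. Naturality
for edges is the condition imposed on labellings. This gives the first
bijection. The second restates the definition of morphism. Together they
show that $R_0$ is fully faithful, and so $N_0$ is faithful.

Given $\alpha:N_0\sQ\to N_0\sP$, let $f:\sQ\to\sP$ be the morphism inducing
$\alpha$ on elementary trees. For a tree $\sT$, a map $x:\sT\to\sQ$, and a
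map $e$ from an elementary tree to $\sT$, we have
$\alpha(x)e=\alpha(xe)=fxe$. Hence $\alpha(x)=fx$.
\end{proof}

\subsection{Operations of a power}

\begin{lemma}\label{lift}
Let $k\ge0$ and let $z$ be an operation of $\sP^k$. There are a tree $\sS$,
a map $x:\sS\to\sP$ and a map $g:\sC_z\to\sS^k$ with $x^kg=\name z$, having
the following property. Whenever $f:\sQ\to\sP$ and $h:\sC_z\to\sQ^k$
satisfy $f^kh=\name z$, there is a map $u:\sS\to\sQ$ with $fu=x$ and
$u^kg=h$:
\[
\begin{tikzcd}
\sC_z\ar[r,"h"]\ar[d,"g"'] & \sQ^k\ar[d,"f^k"]\\
\sS^k\ar[r,"x^k"']\ar[ur,dashed,"u^k"] & \sP^k .
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
By (C2), a lift of $\name z$ is the same as an operation lying over $z$. So
we must find $x:\sS\to\sP$ and an operation $\zeta$ of $\sS^k$ over $z$
such that every operation $w$ of $\sQ^k$ over $z$ equals $u^k(\zeta)$ for
some $u$ with $fu=x$. We use induction on $k$, arranging also that $s$ maps
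$\inp(\zeta)$ bijectively onto the leaves of $\sS$. For $k=0$ the
operations $z$ and $w$ are just colours, and we take $\sS=\triv$,
$x=\name z$ and $u=\name w$.

Let $z=(z',(b_e)_{e\in\inp(z')})$ be an operation of $\sP^k\circ\sP$, and
let $\sS',x',\zeta'$ be the data for $z'$. Identify the leaves of $\sS'$
with $\inp(\zeta')\cong\inp(z')$. Build $\sS$ by placing on each leaf $e$ a
new node $v_e$, with output $e$ and with one new input edge for each
element of $\inp(b_e)$. This is a tree whose leaves are the new edges.
Since $x'(e)=t(b_e)$, we can extend $x'$ to $x:\sS\to\sP$ by
$v_e\mapsto b_e$, using the identity on inputs. Put
$\zeta=(\zeta',(v_e)_e)$. It lies over $z$, and its inputs are the new
edges.

Now let $w=(w',(d_e)_e)$ lie over $z$, where we identify $\inp(w')$ with
$\inp(z')$ by means of $f^k$. By induction there is $u':\sS'\to\sQ$ with
$fu'=x'$ and $u'^k(\zeta')=w'$. As $f^ku'^k=x'^k$, the map $u'^k$ respects
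our identifications of inputs. So $u'$ sends the leaf $e$ to the colour of
the input $e$ of $w'$, which is $t(d_e)$. Extend $u'$ to $u:\sS\to\sQ$ by
$v_e\mapsto d_e$, using on inputs the inverse of the bijection
$\inp(d_e)\cong\inp(b_e)$ given by $f$. Then $fu=x$ and
$u^{k+1}(\zeta)=w$.
\end{proof}

\begin{cor}\label{epi}
Suppose given a family of morphisms $a$ with codomain $\sP$, such that
every map from a tree to $\sP$ factors through one of them. Then for each
$k$ the morphisms $a^k$ are jointly epimorphic.
\end{cor}

\begin{proof}
Each colour is a map $\triv\to\sP$, so it is in the image of some $a$. Each
$\name z:\sC_z\to\sP^k$ factors through $x^k$ for a map $x$ from a tree,
hence through some $a^k$. By \ref{dense}, a morphism out of $\sP^k$ is
determined by its values on the colours and on the maps $\name z$.
\end{proof}

\subsection{The nerve theorem}

\begin{prop}\label{ff}
The functor $N$ is fully faithful.
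\end{prop}

\begin{proof}
Let $\alpha:N\sM\to N\sM'$. Applying \ref{dense} to $j^*\alpha$, we get a
unique morphism of endofunctors $f:\sM\to\sM'$ such that
$\alpha(a)\iota=fa\iota$ for all trees $\sT$ and all monad maps
$a:\fT\to\sM$. For any arrow $\phi:\fS\to\fT$ of $\Tree$,
\[
\alpha(a)\,\phi\iota_\sS=\alpha(a\phi)\,\iota_\sS=fa\,\phi\iota_\sS .
\]
Every map from a tree to $\fT$ has the form $\phi\iota_\sS$, so
$\alpha(a)=fa$ by \ref{dense}. In particular $fa$ is a monad map, and
therefore
\[
fm_ka^k=fa\,m_k=m_kf^ka^k\qquad(k=0,2).
\]
The maps $a^k$ are jointly epimorphic by (\ref{universal}) and \ref{epi}.
Hence $f$ is a monad map, and it is the only one with $Nf=\alpha$.
\end{proof}

\begin{prop}\label{image}
If $X$ is a presheaf on $\Tree$ with $j^*X\cong N_0\sP$, then $\sP$ has a
monad structure for which $X\cong N\sP$.
\end{prop}

\begin{proof}
Identify $j^*X$ with $N_0\sP$, so that the elements of $X(\sT)$ are the
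maps $\sT\to\sP$.

\emph{Step 1: extending maps from trees.} Let $x\in X(\sT)$. The Yoneda
lemma gives a map $N\fT\to X$, $\phi\mapsto\phi^*x$. Its restriction along
$j$ is a map $N_0\fT\to N_0\sP$, which by \ref{dense} comes from a unique
morphism of endofunctors $\hat x:\fT\to\sP$. Thus $\hat x$ is characterised
by
\begin{equation}\label{hat}
\phi^*x=\hat x\,\phi\,\iota_\sS\qquad\text{for all }\phi:\fS\to\fT\text{ in }\Tree .
\end{equation}
It follows that
\begin{equation}\label{hat2}
\hat x\,\iota=x,\qquad \widehat{\phi^*x}=\hat x\,\phi .
\end{equation}
For the first equation take $\phi=1$. For the second, note that
$\psi^*(\phi^*x)=(\phi\psi)^*x=(\hat x\phi)\psi\iota$ for all $\psi$, so
that $\hat x\phi$ has the property characterising $\widehat{\phi^*x}$.

\emph{Step 2: the structure maps.} Let $k$ be $0$ or $2$. For each
operation $z$ of $\sP^k$ take $\sS,x,g$ as in \ref{lift}, and use the
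structure map $m_k$ of the monad $\fS$ to form the composite
\[
\lambda_z:\quad\sC_z\xrightarrow{\ g\ }\sS^k\xrightarrow{\ \iota^k\ }
\fS^{\,k}\xrightarrow{\ m_k\ }\fS\xrightarrow{\ \hat x\ }\sP .
\]
Since $m_k$ is the identity on colours and $\hat x\iota=x$, the map
$\lambda_z$ colours the edges of $\sC_z$ just as $x^kg=\name z$ does. By
\ref{dense} there is therefore a morphism $m_k:\sP^k\to\sP$, the identity
on colours, with $m_k\name z=\lambda_z$ for all $z$.

\emph{Step 3: the extensions preserve the structure maps.} We claim that
for every tree $\sT$ and every $y\in X(\sT)$,
\begin{equation}\label{hom}
m_k\,\hat y^k=\hat y\,m_k\qquad(k=0,2).
\end{equation}
The two sides agree on colours. Let $w$ be an operation of $\fT^{\,k}$, put
$z=\hat y^k(w)$, and let $h:\sC_z\to\fT^{\,k}$ be the lift of $\name z$
through $w$ given by (C2). As $h$ differs from $\name w$ by an isomorphism,
it suffices to compare the two sides after composing with $h$.

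Let $\sS,x,g$ be the data used for $z$ in Step 2. Lemma~\ref{lift}, with
$f=\hat y$, provides $u:\sS\to\fT$ with $\hat yu=x$ and $u^kg=h$. Write
$u=\phi\iota$ with $\phi:\fS\to\fT$ a monad map. Then $x=\phi^*y$ by
(\ref{hat}), so $\hat x=\hat y\phi$ by (\ref{hat2}). Consequently
\[
m_k\hat y^kh=m_k\name z
=\hat y\,\phi\,m_k\,\iota^kg
=\hat y\,m_k\,\phi^k\iota^kg
=\hat y\,m_k\,u^kg
=\hat y\,m_k\,h .
\]

\emph{Step 4: the axioms.} From (\ref{hom}) and the axioms for $\fT$ we get
\begin{gather*}
m_2(m_2*1)\,\hat y^3=\hat y\,m_2(m_2*1)=\hat y\,m_2(1*m_2)=m_2(1*m_2)\,\hat y^3,\\
m_2(m_0*1)\,\hat y=\hat y\,m_2(m_0*1)=\hat y=\hat y\,m_2(1*m_0)=m_2(1*m_0)\,\hat y .
\end{gather*}
Every map $y$ from a tree to $\sP$ factors through $\hat y$. So \ref{epi}
lets us cancel $\hat y^3$ and $\hat y$, and $\sP$ satisfies (\ref{axioms}).

Now (\ref{hom}) says that $y\mapsto\hat y$ takes $X(\sT)$ to
$\PolyMnd(\fT,\sP)$. By (\ref{hat2}) this assignment is natural in
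$\sT\in\Tree$ and inverse to the bijection (\ref{universal}). Hence
$X\cong N\sP$.
\end{proof}

\begin{para}{Historical remarks: presentations.}\label{history}
Bourke and Garner~\cite{BG} showed that, over a locally presentable
category, the conclusion of the nerve theorem holds for any monad presented
by operations and equations whose arities lie in the given dense
subcategory. Their result does not apply as it stands to $\PolyEnd$, which
has no terminal object, but the idea of examining a presentation instead of
the free algebras is theirs. Step 1, and the first half of the proof of
\ref{ff}, are the argument of Arkor and McDermott~\cite[Theorem~2.6]{AM},
who trace it back to Linton. Their theorem would identify the presheaves in
\ref{image} with the algebras for the relative monad $\sT\mapsto\fT$. It
does not say that these algebras are polynomial monads, which is what
Steps 2--4 establish.

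The description of iterated composites by trees with levels is classical,
and Lemma~\ref{lift} is a generic factorisation in the sense of
Weber~\cite{W1}, with the uniqueness clause omitted. The saving comes from
needing it only for the functors $\sP\mapsto\sP^k$, $k\le3$, and not for
the free-monad monad. A direct reconstruction of an operadic structure from
a Segal presheaf, based on an explicit category of graphs, was carried out
for modular operads by Hackney, Robertson and Yau~\cite{HRY}.
\end{para}

\section{Recognising nerves}
\setcounter{subsection}{-1}

The arguments in this part are standard, and largely parallel to those of
\cite[\S\S2.3--2.5]{K}. We include them to make the proof complete.

\subsection{The Segal condition}

\begin{para}{Segal maps and covers.}
Let $Y$ be a presheaf on $\TEmb$, with underlying collection $rY$.
Restriction to the edges and nodes of a tree $\sT$ defines the \emph{Segal
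map}
\[
Y(\sT)\longrightarrow\Lab(\sT,rY),
\]
whose target is the limit of $Y$ over the elementary subtrees of $\sT$. We
say that $Y$ satisfies the \emph{Segal condition} if all these maps are
bijective. A presheaf $X$ on $\Tree$ is said to satisfy it if $j^*X$ does.
The restriction functor $r$ has the right adjoint
$r_*K=\Coll(R_0(-),K)$, and by \ref{dense} the Segal maps are the
components of the unit $Y\to r_*rY$. At an elementary tree they are
bijective by the Yoneda lemma.

A sieve on $\sT$ in $\TEmb$ is \emph{covering} if its members are jointly
surjective on edges and on nodes. By (C1) and (C2), this means that it
contains every map from an elementary tree to $\sT$. These sieves form a
Grothendieck topology.
\end{para}

\begin{lemma}\label{segal}
Let $Y$ be a presheaf on $\TEmb$.
\begin{enumerate}
\item $Y\cong N_0\sP$ if and only if $Y$ satisfies the Segal condition and
$rY\cong R_0\sP$.
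\item $Y$ satisfies the Segal condition if and only if it is a sheaf.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Segal maps of $N_0\sP$ are bijective by \ref{dense}. Conversely,
the two conditions give $Y\cong r_*rY\cong r_*R_0\sP\cong N_0\sP$.

(2) The functor $r$ takes the inclusion of a covering sieve to an
isomorphism, so by adjunction every $r_*K$ is a sheaf. Thus the Segal
condition implies the sheaf condition. If $Y$ is a sheaf, then
$Y\to r_*rY$ is a map of sheaves which is bijective on elementary trees.
These cover every tree, so the map is invertible.
\end{proof}

\subsection{Flat collections}

A map of collections is a \emph{colour-preserving surjection} if it is
bijective at $\triv$ and surjective at every corolla. Following a
suggestion of Joyal recorded in \cite{K}, a collection is called
\emph{flat} if every colour-preserving surjection onto it has a section.
Write $\sC_n$ for the corolla with leaves $1,\dots,n$. Its automorphism
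group is $\mathfrak S_n$.

\begin{prop}\label{flat}
For a collection $K$ the following are equivalent.
\begin{enumerate}
\item $K\cong R_0\sP$ for some polynomial endofunctor $\sP$.
\item $K$ is flat.
\item $\mathfrak S_n$ acts freely on $K(\sC_n)$ for every $n$.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)\Rightarrow(2)$: Given a colour-preserving surjection $Z\to R_0\sP$,
choose preimages of all the $\name i$ and $\name b$. They form a
$Z$-labelling of $\sP$, because the conditions to be checked are equations
in $Z(\triv)\cong R_0\sP(\triv)$. By \ref{dense} this labelling defines a
section.

For the other two implications, take any subsets $B_n\subset K(\sC_n)$. Let
$\sP_B$ have colours $K(\triv)$ and operations $\sum_nB_n$. An operation
$b\in B_n$ has inputs $1,\dots,n$, and its input and output colours are its
restrictions to the edges of $\sC_n$. The tautological labelling gives a
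map $q:R_0\sP_B\to K$ which is the identity at $\triv$. By (C1), at $\sC_n$
it is the action map
\[
B_n\times\mathfrak S_n\longrightarrow K(\sC_n).
\]

$(2)\Rightarrow(3)$: Take $B_n=K(\sC_n)$. A section of $q$ maps $K(\sC_n)$
equivariantly to a free $\mathfrak S_n$-set, so all stabilisers are
trivial.

$(3)\Rightarrow(1)$: Let $B_n$ contain exactly one element of each orbit.
Then $q$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Full faithfulness was proved in \ref{dense} and \ref{ff}. The equivalence
of (1) and (2) follows from \ref{free} and \ref{image}, and that of (2) and
(3) from \ref{segal} and \ref{flat}.
\end{proof}

\subsection{Slices and operads}

Fix a polynomial monad $\sM$. Let $\Tree/\sM$ and $\TEmb/\sM$ be the
categories of trees equipped with a map to $\sM$, that is, the categories
of elements of $N\sM$ and $N_0\sM$. Nerves, Segal maps and covering sieves
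are defined for these as before, with all trees taken over $\sM$.

\begin{thm}[{Kock \cite[2.3.6]{K}}]\label{slice}
The nerve functor $\PolyMnd/\sM\to\PrSh(\Tree/\sM)$ is fully faithful. For
a presheaf $X$ on $\Tree/\sM$ the following are equivalent.
\begin{enumerate}
\item $X$ is isomorphic to the nerve of a polynomial monad over $\sM$.
\item $j^*X$ is isomorphic to the nerve of a polynomial endofunctor over $\sM$.
\item $j^*X$ is a sheaf on $\TEmb/\sM$.
\item $X$ satisfies the Segal condition.
\end{enumerate}
\end{thm}

\begin{proof}
A presheaf $X$ on $\Tree/\sM$ amounts to a map of presheaves $X'\to N\sM$,
with $X'(\sT)=\sum_{a:\fT\to\sM}X(a)$, and similarly for $\TEmb/\sM$. In
these terms the sliced nerve functors just apply $N$ or $N_0$ to the
structure map. Since $N$ and $N_0$ are fully faithful, so are the sliced
functors, and (1) or (2) holds for $X$ exactly when its absolute version
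holds for $X'$.

The same is true of (3) and (4). Indeed, each comparison map in the sheaf
or Segal condition for $X'$ lies over the corresponding map for $N\sM$,
which is bijective by \ref{segal}, and its fibres are the comparison maps
for $X$.

Finally, $X'(\sC_n)$ maps equivariantly to the free $\mathfrak S_n$-set
$R_0\sM(\sC_n)$. So the underlying collection of $X'$ is automatically
flat, by \ref{flat}. Now apply \ref{main} and \ref{segal} to $X'$.
\end{proof}

\begin{para}{Operads.}
An \emph{operad} with colour set $I$ is a monoid for the substitution
product on collections with $K(\triv)=I$. Recall that an element of
$K\circ K'$ at the corolla with leaves $L$ consists of the following data,
taken up to renaming of the finite set $D$: a map $\pi:L\to D$, an element
of $K$ at the corolla with leaves $D$, and for each $d\in D$ an element of
$K'$ at the corolla with leaves $\pi^{-1}(d)$, whose output colour is the
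colour of $d$.

Suppose $K=R_0\sP$ and $K'=R_0\sP'$. By (C1) there is exactly one renaming
after which the element of $K$ has the form $\name b$. The data then amount
to an operation of $\sP\circ\sP'$ and a bijection of its inputs with $L$.
Hence $R_0\sP\circ R_0\sP'\cong R_0(\sP\circ\sP')$. The unit collection is
$R_0(\sP^0)$, and on both sides the associativity and unit isomorphisms
merely rebracket nested families. So $R_0$ is strong monoidal for each $I$,
and it takes polynomial monads to operads.
\end{para}

\begin{cor}[{Kock \cite[2.5.5]{K}}]\label{operads}
An operad comes from a polynomial monad, up to isomorphism, if and only if
its underlying collection is flat.
\end{cor}

\begin{proof}
By \ref{flat}, flatness means that the collection is isomorphic to some
$R_0\sP$. As $R_0$ is fully faithful and strong monoidal, every operad
structure on $R_0\sP$ comes from a monad structure on $\sP$.
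\end{proof}

\end{document}
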